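# Two-stage Slowdown and Return to Normal Diffusion in a Lattice Gas with Quenched Disorder and Spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Zhai's vacancy-mediated lattice gas analytically. At small fixed vacancy density φ and low temperature T, we prove that the overlap function drops on each of the time scales 1, e^{2/T} and e^{4/T}. This establishes the two-stage slowdown in the thermodynamic limit. We also settle the open long-time fate of the particles. At every T > 0, and for every realization of the bonds, they diffuse normally with a coefficient of order φ. Their overlap decays as 1/(φt), and their waiting times have the tail exp[−Θ(φt/ln t)]. Vacancies diffuse normally as well.

***Introduction.—*** Glassy systems relax in steps, and simulations rarely last long enough to show how the last step ends. Zhai [1] recently introduced a lattice gas with random bonds fixed in space and spins carried by the particles. Simulations showed two successive slowdowns of the mean squared displacement (MSD) and of the overlap function. Normal diffusion of vacancies was argued from the observed waiting times. For particles, both the long-time diffusion and the waiting-time tail were left open.

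Rigorous results exist for simpler gases. Self-diffusion is positive for one interacting species in two or more dimensions [2], and for Kob–Andersen models [3]. For symmetric exclusion, the diffusive decay of the tracer's return probability [4] and the t/ln t speed of occupation-time deviations [5] are known. These results do not cover a spin-glass equilibrium with two species that cannot exchange directly, and they do not give relaxation in stages.

Here we prove both the slowdown and its end. We borrow the string picture of planar spin glasses [6], the sorting of sites by local field in the moving-particle lemma of Quastel and Yau [7] (see also [8]), the martingale decomposition of [9], and the Nash scheme of [4]. The new ingredients are a trap shielded from all boundary conditions, and a long-range exchange that uses only vacancy hops and has a bounded barrier.

***The lattice model and methods.—*** Each site of an L×L torus, with L ≥ 128 even, holds a particle (η_x = ±1) or a vacancy (η_x = 0). The energy is

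$$E=\sum_{\langle xy\rangle}J_{xy}\eta_x\eta_y,\qquad J_{xy}=\pm1. \tag{1}$$

Bonds with J = −1 are ferromagnetic. A particle hops to an adjacent vacancy at rate w = min(1, e^{−βΔE}), where β = 1/T. Time is measured in units of the inverse attempt frequency 1/w₀.

The number N_s of objects of each type s = +, −, 0 is conserved. Put ρ_s = N_s/L² and φ = ρ₀, and let μ be the Gibbs measure at fixed N_s. The equilibrium flux through a hop η→η′ is min(μ(η), μ(η′)).

We tag an object chosen uniformly from a class of N objects, such as the vacancies (V), the particles (P), or one type s. If X is its position, the state ω = (η, X) has the reversible law π(ω) = μ(η)/N. Norms refer to π, and the Dirichlet form is

$$\mathcal E(f)=\tfrac12\sum_{\omega\to\omega'}\pi(\omega)\,w(\omega\to\omega')\,[f(\omega')-f(\omega)]^2 .$$

We use four equilibrium observables:

- M(t) is the MSD of the unwrapped trajectory.
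- q(t) is the probability that X_t = X₀ on the torus.
- S(t) is the long-run fraction of the object's waiting times that exceed t.
- Π(t) is the probability that the object does not hop during [0, t].

Write u_t^a(ω) = P_ω(X_t = a). By reversibility, q is decreasing and convex, and Δ_a(t) = P(X₀ = a, X_t ≠ a) is increasing.

***A two-stage slowdown and its end.—*** The first result concerns the ensemble of [1], in which the bonds and the particle spins are independent fair signs.

**Theorem 1.** *There are absolute constants φ₀, T₀, δ, c > 0 with the following property. Fix 0 < φ ≤ φ₀ and 0 < T ≤ T₀. With probability tending to one as L→∞, a sample satisfies, for k = 0, 2 and 4,*

$$q_V(\delta e^{k\beta})-q_V(e^{k\beta})\ge c,\qquad q_P(\delta e^{k\beta})-q_P(e^{k\beta})\ge c\varphi. \tag{2}$$

*Moreover, a vacancy crosses a ferromagnetic bond before time t with probability O(te^{−2β}).*

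To see the plateaus, divide each of the two gaps between these windows into ⌊√β⌋ pieces of equal logarithmic length. On one piece of each gap, q_V varies by only O(β^{−1/2}). Thus q_V has two plateaus whose durations diverge on a logarithmic time axis as T→0. Their heights differ by at least c from each other, from 0 and from 1.

The last statement identifies the first cage. Until times of order e^{2β}, a vacancy stays in its cluster of antiferromagnetic bonds. These bonds have density 1/2, so their clusters on Z² are almost surely finite [10].

**Theorem 2.** *Let T > 0, 0 < φ ≤ 1/4 and ρ_± ≥ 1/4, and let the bonds J be arbitrary. For all t ≥ 0,*

$$c\varphi t\le M_P(t)\le16\varphi t,\qquad ct\le M_V(t)\le4t. \tag{3}$$

*Put t₀ = (e^β/φ)^K. For t₀ ≤ t ≤ L²/t₀,*

$$q_P(t)\asymp\frac1{\varphi t},\qquad -\ln S_P(t)\asymp\frac{\varphi t}{\ln t}. \tag{4}$$

*Here K is absolute, and c and the implied constants lie between e^{−K(1+β)} and e^{K(1+β)}. Equation (4) also holds for vacancies, with constants that depend on φ as well.*

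This covers the parameters ρ = 0.99 and T ≥ 0.22 of [1]. Random spins violate ρ_± ≥ 1/4 with probability exponentially small in L², so the bounds survive disorder averaging.

***Traps in real space.—*** We first prove Theorem 1. In this section, c and the constants in ≲ and ≍ are absolute.

A *filling* replaces vacancies by spins. By Eq. (1), the mean energy over all fillings equals the original energy. For a box Λ, define the *excess* e(η) as E(η) minus the least energy of a configuration that agrees with η outside Λ and is fully occupied inside. Then e is a nonnegative integer, and it equals the mean excess over the fillings of Λ.

A bond is unsatisfied if J_{xy}η_xη_y = 1. Draw each unsatisfied bond as an edge between its two plaquettes. In a filled region, the plaquettes of odd degree are exactly the frustrated ones, and these depend on J alone [6].

Mark the sites v = (−11,0), x = (−1,0), y = (0,0) and z = (1,0). Consider the box formed by the plaquettes within max-norm distance 1000 of the plaquette northeast of y. We call this box, or a translate, a *trap* if two conditions hold.

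1. Its frustrated plaquettes are the ring Γ of 800 plaquettes at distance 100, and the six plaquettes northwest and southeast of v, x and z.
2. The bond yz is antiferromagnetic. All bonds at v, at x, and on the row between them are ferromagnetic.

The bonds in condition 2 form a tree, so a gauge transformation makes the two conditions compatible. Traps therefore have positive probability. For some absolute c₀ > 0, with probability tending to one, a sample contains at least 4c₀L² mutually nonadjacent traps. We fix such a collection.

Call an edge set *minimal* if it is a smallest set whose odd vertices are the six inner frustrated plaquettes. A minimal set has six edges. Two of them are bonds at v, and no other lies within distance 4 of v. In eight minimal sets, the *reference states*, two edges are bonds at each of v, x and z. In a reference state these three spins can be reversed at no cost.

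**Lemma 1 (shielding).** *Whatever lies outside a trap, if the trap is filled and e < 4, then the unsatisfied bonds within distance 30 of its center form a minimal set.*

*Proof.* Let F be the set of unsatisfied edges joining plaquettes of the trap. Any edge set with the same degree parities is obtained by reversing interior spins, and each edge costs energy 2. Hence no such set has fewer than |F| − 1 edges.

Split F into F_in, F_Γ and F_out, lying inside, on and outside Γ. Decompose F_out into cycles and trails that pair its odd vertices. These vertices lie on Γ or on the outermost layer, which has length 8000.

Let n trails join that layer to Γ. Each has at least 900 edges. If n > 16, two of them start within 500 steps of each other. Delete both, and toggle the edges of the arcs that join their ends along the outer layer and along Γ. This saves at least 1800 − 500 − 400 edges, which is impossible. So n ≤ 16.

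Let m′ count the ends of trails from Γ to Γ. Let m ≤ |F_in| count the odd vertices of F_in on Γ. Every plaquette of Γ has odd degree in F, so

$$|F_\Gamma|\ge400-(n+m+m')/2 .$$

Now delete the trails from Γ to Γ, which have at least m′/2 edges, and replace F_in by a minimal set. Restore the parities using ring edges. The two ways of doing this are complementary, so one uses at most 400 edges. Comparing sizes gives

$$1\ge|F_{\rm in}|-6-(n+m)/2\ge|F_{\rm in}|/2-14 .$$

Thus |F_in| ≤ 30, and the components that come within distance 30 of the center cannot reach Γ. Their union has exactly the six inner odd vertices, so it has at most seven edges. Its size is even because the plaquette graph is bipartite. It is therefore minimal. ∎

Call the site v of a trap *active* if its four neighbors are occupied and produce zero field. Its content then does not affect the energy. If a trap has e = 0, Lemma 1 applies to every filling. Reversing a neighbor of v destroys minimality, so no neighbor is vacant and v is active. The active sites serve as a reservoir that removes the conservation laws locally.

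**Lemma 2 (reservoir).** *Let Λ be a box no larger than a trap. Condition on all sites outside Λ, except the active sites at distance at least 2 from Λ. Apart from conditionings of total probability at most e^{−cφL²}, a content ζ of Λ with j vacancies has probability*

$$\mu(\zeta\mid\text{rest})\asymp\varphi^{\,j}e^{-\beta e(\zeta)} . \tag{5}$$

*Proof.* Let n_s active sites have type s. We show that n_± ≳ L² and n₀ ≳ φL², except with probability e^{−cφL²}. Take φ₀ = c₀. We first work with the measure μ̂ that fixes N₀ but sums over all spins.

Let E_* be the ground-state energy of the full lattice. Every configuration has E ≥ E_*. Equality is attained by removing N₀ active spins from a ground state. Consequently

$$\hat\mu(E>E_*+c_0L^2)\le3^{L^2}e^{-\beta c_0L^2}\le e^{-L^2}\qquad(\beta\ge3/c_0).$$

The excesses of the traps sum to at most E − E_*. So, outside this event, at least 3c₀L² sites are active and at least 2c₀L² of them are occupied. Given everything else, their spins are independent fair signs under μ̂. This gives the bound on n_±.

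Let p_m be the probability that n₀ = m and at least 3c₀L² sites are active. Vacate an occupied active site. Then fill a vacancy that is not on an active site, choosing a spin that does not raise the energy. No site is deactivated, and m increases by 1 or 2. For m ≤ N₀/2 there are at least c₀N₀L² such operations, and each result arises in at most 2(m+2)L² ways. Hence

$$p_m\le\frac{2(m+2)}{c_0N_0}\,(p_{m+1}+p_{m+2}).$$

The prefactor is at most 1/4 when m + 2 ≤ c₀N₀/8. Iterating shows that Σ_{m≤c₀N₀/16} p_m is exponentially small in N₀.

The measure μ is μ̂ conditioned on the sample's magnetization, whose modulus is at most L^{3/2} with probability tending to one. Any configuration can be brought to this magnetization as follows. Reverse a block of consecutive rows so that the magnetization has modulus at most L, and then reverse O(L^{3/2}) single spins. This costs energy O(L^{3/2}), and the map is at most e^{o(L²)}-to-one. The conditioning event thus has μ̂-probability e^{−o(L²)}, so the exponential bounds hold for μ too.

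Finally, the conditional weight of ζ is e^{−βE} times the multinomial coefficient counting the arrangements on the active sites. Reversing a spin in Λ changes this coefficient by a factor ≍ 1. Creating a vacancy in Λ changes it by a factor ≍ φ. Normalizing gives Eq. (5). ∎

**Lemma 3 (barriers).** *Consider the two configurations joined by a hop across a ferromagnetic bond. One of them has e ≥ 2 in any box containing the bond and its neighbors. If the bond touches the site v of a trap, one of them has e ≥ 4 in that trap.*

*Proof.* Let the spin σ hop across the bond ij. Let E₀ be the energy with both sites vacant. Let −g_i and −g_j be the energies of σ at i and at j, due to the other three bonds at each site.

The two configurations have energies E₀ − g_i and E₀ − g_j. Filling both sites with σ, or both with −σ, achieves E₀ − 1 − |g_i + g_j|. The larger excess is therefore at least

$$1+|g_i+g_j|-\min(g_i,g_j).$$

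This is at least 2 unless g_i = g_j = 0. In that case i has a second vacant neighbor i′, because three signs cannot sum to zero. Fill the path i′, i, j so that both of its bonds are satisfied, and choose the better overall sign. The energy is then at most E₀ − 2.

For the second statement, let η have the vacancy at v and the particle at a neighbor j, and suppose e(η) < 4. Some filling ξ of η has e < 4, so Lemma 1 applies to it. Reverse ξ_v if necessary, at no cost, so that ξ_v = ξ_j. The configuration η′ after the hop then agrees with ξ on its occupied sites.

In η′, fill j and its vacant neighbors as in ξ. The bond vj is satisfied. All nearby unsatisfied bonds of ξ touch v, and no other neighbor of j is adjacent to v. So the filling creates only satisfied bonds, at least four of them, and e(η′) ≥ 4. ∎

*Proof of Theorem 1.* By Lemmas 2 and 3, for large L the flux through any ferromagnetic bond is ≲ φe^{−2β}. Summing over bonds and dividing by N₀ proves the last statement.

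In each trap, associate k = 0, 2, 4 with the sites a = z, x, v, respectively. The same lemmas bound the flux through the bonds at a by a constant times φe^{−kβ}. For tagged vacancies and tagged particles alike,

$$\Delta_a(t)\lesssim t\,e^{-k\beta}\varphi/N. \tag{6}$$

Next we exhibit paths that move a vacancy away from a. Each starts and ends in a reference state with one free spin removed, so that e = 0 at both ends. Let σ be the spin of y, and list the contents of (x, y, z).

- **k = 0.** Use (−σ, σ, 0) → (−σ, 0, σ). After the hop, refilling y with σ would give two satisfied and two unsatisfied bonds, so the excess stays 0.
- **k = 2.** Use (0, σ, σ) → (σ, 0, σ) → (σ, σ, 0). In the middle state, refilling y would give three satisfied bonds and one unsatisfied bond, so the excess is 2.
- **k = 4.** Start with v vacant, and give x the common spin of the sites between v and x. Let the vacancy walk along the row to x. At each intermediate site it removes four satisfied bonds, so the excess is 4.

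By Lemma 1, for any surroundings, an optimal filling can be converted at no cost into the required reference state. By Eq. (5), the starting configurations therefore have total probability ≳ φ. Run backwards, the same paths move a particle away from a.

Put u = u^a_{t/2}. The spectral theorem gives ‖1_{X=a} − u‖² ≤ Δ_a(t) and t𝓔(u) ≤ Δ_a(t). For a path from ω to ω′, write

$$1=[1-u(\omega)]+[u(\omega)-u(\omega')]+u(\omega').$$

Square this identity, multiply by π(ω) = π(ω′), and sum over the paths. They have bounded length, and every hop on them carries flux at least e^{−kβ}π(ω). We obtain

$$\varphi/N\lesssim(1+e^{k\beta}/t)\,\Delta_a(t).$$

Together with Eq. (6), this gives Δ_a(e^{kβ}) − Δ_a(δe^{kβ}) ≳ φ/N for a small absolute δ. Now 1 − q = Σ_a Δ_a, every term is increasing, and there are ≳ L² traps. Since N = φL² for vacancies and N ≍ L² for particles, Eq. (2) follows. ∎

***Escape routes.—*** From now on J is arbitrary and the tagged object has a fixed type s. The constants c, ≲ and ≍ may contain powers of e^β, while O(1) remains absolute.

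Tile the torus with horizontal dominoes, called *cells*. A set of sites is *mixed* if it contains both *kinds* of object, a particle and a vacancy.

**Lemma 4 (local moves).** *In a mixed rectangle with sides at least 3, any rearrangement of the contents, including the tag, can be achieved by hops inside the rectangle.*

*Proof.* In the sliding puzzle on such a rectangle, closed excursions of the blank generate all even permutations of the tiles [11]. So every placement is reachable if two tiles are regarded as identical.

The majority kind has at least five objects. Regard them as identical and use one as the blank. Skip any move that exchanges two of them; every other move is a hop. In this way, put all minority objects in their target positions.

Now use a minority object as the blank to bring any three majority objects onto a plaquette whose fourth site holds a minority object. Send that object once around the plaquette, and retrace the preparatory hops. Retracing is allowed because the occupation pattern is unchanged. The net result is a 3-cycle of the three chosen objects.

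Such cycles generate all even permutations of the majority objects. This suffices, because two of these objects are untagged and identical. ∎

In particular, the tagged dynamics is irreducible.

Let Z be a mixed cell. For a site x ∉ Z, let Φ_{xZ} exchange the object at x with the member of Z of the same kind.

**Lemma 5 (long moves).** *Consider either the exchange of the contents of Z and another cell Z′, or the operation Φ_{xZ}, over a distance at most L/2. For every initial state with Z mixed, there is a sequence of hops performing it such that:*

1. *all hops lie within O(1) of the segment joining the two locations, and each bond is used O(1) times;*
2. *the energy stays within O(1) of its initial value;*
3. *for fixed locations, a given transition ω→ω′ is used by O(1) initial states.*

*Proof.* For distances up to 100, use Lemma 4. Otherwise, first consider the exchange of cells. Choose an even number of pairwise nonadjacent cells along the segment, at bounded spacing, starting with Z and ending with Z′. Call them *slots*, and group consecutive slots into pairs called *stations*.

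Call the content of Z the *engine*. A *move* exchanges the engine with the content of another slot. It is *short* if the two slots belong to the same station or to consecutive stations. The engine is mixed, so Lemma 4 performs a short move by O(1) hops in a bounded rectangle, with no other net change.

With the sites outside the slots frozen, the energy is a constant plus one function for each slot, bounded by 7 in modulus. Call this function the slot's *class*, and call a station's pair of classes its *profile*. There are O(1) profiles.

The *defect* of a permutation of the slots is the number of contents that it sends to a different class. Defects are subadditive, and a permutation of defect d changes the energy by at most 14d.

*Claim.* Suppose the stations strictly between two given stations have at most m profiles. Then any move between these two is a product of short moves in that range, determined by the classes. Each station takes part in at most A_m of them, and all partial products have defect at most B_m. The numbers A_m and B_m depend only on m.

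For m = 0 the move is short. For the induction step, let Q₀ hold the engine and let Q_{r+1} hold the target. Let Q₁, …, Q_r be all the intermediate stations of one profile. Between Q_k and Q_{k+1} at most m − 1 profiles occur, so moves between them are available by induction.

Number the slots of the two end stations so that the engine is in slot 1 and the target is in slot 2. Let α_k exchange the first slots of Q_k and Q_{k+1}, and let γ_k exchange their second slots. Apply, in order:

1. α₀, α₁, …, α_r;
2. α_rγ_r, …, α₀γ₀;
3. the exchange of the two slots of Q₀;
4. γ₀, γ₁, …, γ_r.

The engine travels out, back, and out again. Each operation in steps 1, 3 and 4 is one move. Each operation in step 2 takes four moves, since three moves exchange two other slots and return the engine.

The α's commute with the γ's and cancel. The γ's conjugate step 3 into the required move.

For 1 ≤ k < r, both α_k and γ_k have defect zero. The other exchanges number at most nine, and each has defect at most 2. An unfinished operation adds at most 4 + B_{m−1}. We may therefore take B_m = B_{m−1} + 22 and A_m = 12A_{m−1} + 1. This proves the claim, and with it properties 1 and 2.

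For property 3, a hop determines its rectangle and that rectangle's previous content up to O(1) choices. These determine the frozen sites, and hence the product of short moves. The position within that product is also known up to O(1) choices. Undoing the partial product recovers the initial state.

For Φ_{xZ}, exchange Z with a cell near x that does not contain x, apply Lemma 4, and exchange back. ∎

By property 2, every hop in these sequences carries flux ≳ π(ω), where ω is the initial state.

We also need a basic probability bound. Exchanging two sites changes E by at most 16. Compare x with every other site outside a set A, and sum. This gives

$$\mu(\eta_x=s\mid\eta_A)\ge e^{-16\beta}\rho_s/2\qquad(x\notin A,\ |A|\le N_s/2). \tag{7}$$

***Quantifying the long-time limit.—*** We now prove Theorem 2.

*Diffusion and anti-correlation.* The chain is finite and irreducible, and its mean drift vanishes. So there is a function χ(ω) such that the unwrapped position plus χ is a martingale [9].

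The martingale increment over [0, t] is orthogonal to χ(ω₀). By time reversal it is also orthogonal to χ(ω_t). Expanding χ in eigenfunctions gives

$$M(t)=4Dt+\sum_ja_j(1-e^{-\lambda_jt}),\qquad 2D=\sum_{i=1}^2\mathcal E(X_i+\chi_i), \tag{8}$$

with a_j ≥ 0 and λ_j > 0. Thus 4Dt ≤ M(t) ≤ νt, where ν = M′(0) is the mean hop rate. Each vacancy has four bonds, so ν ≤ 4 for vacancies and ν ≤ 16φ for particles.

For the lower bound, suppose the tag lies in a mixed cell Z₀. Choose cells Z₁ and Z₂ so that the three cells divide their row roughly into thirds. By Lemma 5, carry the content of Z₀ to Z₁, then to Z₂, then onward to Z₀.

This circuit exchanges the contents of Z₁ and Z₂. Two circuits restore the state, while f = X₁ + χ₁ increases by 2L. They use O(L) hops, so the Cauchy–Schwarz inequality gives

$$4L^2\lesssim L\sum_{\rm hops}(\nabla f)^2 .$$

Multiply by π(ω) and sum over initial states. A given hop can come from O(L) cells Z₀, and from O(1) initial states for each cell. Hence

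$$D\gtrsim\pi(\text{the tag lies in a mixed cell}).$$

By Eq. (7), this probability is ≳ φ for particles and ≳ 1 for vacancies. This proves Eq. (3).

The displacement correlation C(kτ) of [1] is half the second difference of M. For k ≥ 1, Eq. (8) therefore gives

$$C(k\tau)=-\tfrac12\sum_ja_j(1-e^{-\lambda_j\tau})^2e^{-\lambda_j(k-1)\tau},\qquad C(0)+2\sum_{k\ge1}C(k\tau)=4D\tau>0 .$$

The correlation is nonpositive at every positive lag, but its sum never cancels the forward motion.

*Overlap.* Let B be a square of side ℓ made of cells, with ℓ² ≤ φL²/2. Call B *good* if it contains at least cφℓ² mixed cells and at least cρ_sℓ² objects of type s. We use only sizes with cφℓ² ≥ 4. Revealing the sites in order, Eq. (7) and the binomial tail bound give

$$\mu(B\text{ is not good})\le2e^{-c\varphi\ell^2}. \tag{9}$$

Let f̄(η) be the mean of f(η, x) over the sites x ∈ B of type s. Let 𝓔_B be the part of 𝓔 in which the tag is within O(1) of B. We claim that

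$$\sum_{\eta\ \rm good}\ \sum_{x\in B,\ \eta_x=s}\pi(\eta,x)\,[f(\eta,x)-\bar f(\eta)]^2\lesssim\frac{\ell^2}{\varphi\rho_s}\,\mathcal E_B(f). \tag{10}$$

Write the inner sum as a sum of [f(η,x) − f(η,y)]² over pairs, divided by the number of sites of type s. Then average over the mixed cells Z ⊂ B that avoid x and y. These two normalizations contribute a factor ≲ 1/(φρ_sℓ⁴).

The product Φ_{xZ}Φ_{yZ}Φ_{xZ} moves the tag from x to y and leaves η unchanged. It uses O(ℓ) hops, so Cauchy–Schwarz contributes a factor O(ℓ).

Throughout, the tag stays within O(1) of the segment xZ or yZ. Given its position, and given x at distance r from that position, the segment xZ passes nearby for only O(ℓ²/(1+r)) cells Z. Summing over x and y shows that a given hop is used by O(ℓ⁵) triples (x, y, Z). The three factors multiply to give Eq. (10).

Apply this to u = u_t^a. Reversibility and convexity give

$$\sum_a\|u_t^a\|^2=q(2t),\qquad\sum_a\mathcal E(u_t^a)=-q'(2t)\le q(t)/t .$$

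Also Σ_x u_t^a(η, x) ≤ 1, because two objects cannot occupy a at once. So, in a good square,

$$\sum_xu^2\le\sum_x(u-\bar u)^2+\frac{\sum_xu}{c\rho_s\ell^2}.$$

In any other square, use u² ≤ u. Sum over a, using Σ_a u_t^a = 1, and average over all positions of B. Equations (9) and (10) yield

$$q(2t)\lesssim\frac{\ell^2}{\varphi\rho_st}\,q(t)+\frac1{\rho_s\ell^2}+\frac{e^{-c\varphi\ell^2}}{\rho_s}.$$

Choose ℓ² ≍ φρ_s t, with a constant small enough that the first term contributes at most q(t)/4. The third term is smaller than the second once t exceeds a fixed power t₁ of e^β/φ. Iterating over doubling times gives

$$q(t)\lesssim(t_1/t)^2+1/(\varphi\rho_s^2t).$$

For t ≥ t₁² this is the upper bound on q in Eq. (4).

Conversely, Jensen's inequality gives q(2t) ≥ Σ_y P(X_t − X₀ = y)². At least half of the displacement probability lies on O(1 + M(t)) sites. So q(2t) ≳ 1/(1 + M(t)), and Eq. (3) supplies the lower bound.

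*Survival function.* Fix a site a and a square B containing it, with ℓ² ≍ t. Let f be supported on the states where X = a and B is good.

For every mixed cell Z ⊂ B with a ∉ Z, we have f(Φ_{aZ}ω) = 0. So f(ω) is a sum of increments along the hops of Lemma 5. Apply Cauchy–Schwarz with weight 1/(1+r) for a bond at distance r from a. These weights sum to O(ln ℓ) along each sequence, and such a bond is used by O(ℓ²/(1+r)) cells Z. Summing over the ≳ φℓ² mixed cells gives

$$\|f\|^2\lesssim\frac{\ln\ell}{\varphi}\,\mathcal E(f).$$

This bounds from below the lowest decay rate of the chain killed when the tag leaves a or B ceases to be good.

By stationarity, B fails to be good at some time in [0, t] with probability at most O(1 + ℓ²t) times the bound in Eq. (9). Summing over a gives, for t ≥ t₀,

$$\Pi(t)\le e^{-c\varphi t/\ln t}. \tag{11}$$

For the reverse bound, put R = t^{1/4} and h(y) = min(1, ln|y − a|/ln R). Let f_a be 1_{X=a} times the product of h over all objects of the kind opposite to the tag. Then 0 ≤ f_a ≤ 1, and f_a vanishes whenever the tag can hop. Positivity of the killed semigroup and Jensen's inequality give

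$$\Pi(t)\ge\sum_a\|f_a\|^2\exp\!\big[-t\,\mathcal E(f_a)/\|f_a\|^2\big].$$

Filling the disc of radius R with type s and using Eq. (7) gives Σ_a ‖f_a‖² ≥ (cρ_s)^{O(R²)}.

A hop of an opposite object from y to y′ changes f_a by h(y′) − h(y) times the product of the remaining factors. To estimate that product, exchange the object at y with an object of the tag's kind at distance more than R + 1 from a. The remaining product becomes f_a of the new state, and the weight changes by at most e^{16β}.

Let N_same and N_opp count the objects of the two kinds. There are at least N_same/2 choices for this exchange, and each new state arises at most N_opp times. Since Σ(∇h)² = O(1/ln R),

$$\frac{\mathcal E(f_a)}{\|f_a\|^2}\lesssim\frac{N_{\rm opp}}{N_{\rm same}\ln R}.$$

The ratio N_opp/N_same is O(φ) for particles and O(1/φ) for vacancies. For t ≥ t₀ the prefactor (cρ_s)^{O(√t)} is negligible. Hence −ln Π ≲ φt/ln t for particles, and −ln Π ≲ t/(φ ln t) for vacancies.

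Finally, the Palm–Khinchin identity Π(t) = ν∫_t^∞ S(t′)dt′ and the monotonicity of S give

$$\frac{\Pi(t)-\Pi(mt)}{\nu mt}\le S(t)\le\frac{2\Pi(t/2)}{\nu t}.$$

By Eq. (11) and the reverse bound, there is an m, polynomial in e^β/φ, with Π(mt) ≤ Π(t)/2. Since 4D ≤ ν ≤ 4, the bounds on Π transfer to S after enlarging K. This completes the proof of Theorem 2. ∎

The scales in Theorem 1 can be compared with the simulations of [1]. At T = 0.22 and w₀ = 10⁶, they are e^{2β}/w₀ ≈ 9×10⁻³ and e^{4β}/w₀ ≈ 79. The reported second slowdown appears near 2×10⁻², and the longest reported vacancy waiting time is 83.87.

This agreement is only a consistency check. Our constants φ₀ and T₀ are extremely small, so Theorem 1 is not proved at the simulated parameters. It establishes plateaus in the overlap but not in the MSD, and it does not exclude further stages. Theorem 2 does hold at the simulated density and temperatures, although its constants are far from optimal.

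In summary, at small vacancy density and low temperature the overlap has three separated relaxation scales, 1, e^{2/T} and e^{4/T}, with two plateaus between them. At every positive temperature the slowdown is transient: particles and vacancies diffuse normally, the overlap decays as 1/t, and the waiting times have no power-law tail. At fixed small φ, the final relaxation time of the vacancy overlap lies between two Arrhenius laws.
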